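\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Closed forms for $C$-finite sums by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Wilf proved that a sum
\[\sum_{j=0}^{n-1}F_1(a_1n+b_1j+c_1)\cdots F_k(a_kn+b_kj+c_k)\]
of products of $C$-finite sequences is a linear combination of explicit
monomials in the $F$'s, with polynomial coefficients of explicitly bounded
degree. We give a short proof of their theorem, for arbitrary root
multiplicities and with the same bound. The $k$ arguments are treated as
independent variables, after which each piece of the summand either telescopes
or is a polynomial in $j$. The same point of view gives a short proof of their
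result on the role of the initial values.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chapter 5 of \cite{pwz} rests on the principle that a sum is known as soon as
its summand has been written as a difference. For the Fibonacci numbers, a
familiar instance is
\[
F(j)^2=F(j)F(j+1)-F(j-1)F(j),\qquad\mbox{whence}\qquad
\sum_{j=0}^{n-1}F(j)^2=F(n-1)F(n).
\]
Our aim is to show that this principle, applied to functions of several
variables, proves the closed form theorem of Greene and Wilf \cite{gw} in a few
lines.

A sequence is \textit{$C$-finite} if it satisfies a linear recurrence with
constant coefficients. Let $F_1,\dots,F_k$ be nonzero $C$-finite sequences of
complex numbers, and let $D_\nu$ be the order of the minimal recurrence of
$F_\nu$. As in \cite{gw}, the characteristic roots are taken to be nonzero, so
the recurrence defines $F_\nu$ on all of $\Z$. Given $a,b,c\in\Z^k$, we study
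\begin{equation}\label{eq:sum}
f(n)=\sum_{j=0}^{n-1}F_1(a_1n+b_1j+c_1)\cdots F_k(a_kn+b_kj+c_k)
\qquad(n\ge0).
\end{equation}
The motivating example in \cite{gw} is $\sum_{j=0}^{n-1}F(j)^2F(2n-j)$, to which
we return in Section~\ref{sec:fib}.

Call $r=(r_1,\dots,r_k)$ a \textit{root vector} if each $r_\nu$ is a root of the
$\nu$th recurrence, and write $r^x=r_1^{x_1}\cdots r_k^{x_k}$ for $x\in\Z^k$.
Let $\Delta_\nu+1$ be the largest multiplicity of a root of the $\nu$th
recurrence, and put
\[
\beta=\begin{cases}
0,&\text{if $r^b\ne1$ for every root vector $r$;}\\
1+\sum_{\nu:\,a_\nu=0}\Delta_\nu,&\text{otherwise.}
\end{cases}
\]
The following is the main result of \cite{gw}, where it is
Theorem~17.\footnote{Our references to \cite{gw} follow the revised manuscript of
December 2004.} It is stated there for $a_\nu\ge0$ and $a_\nu+b_\nu\ge0$, but we
will not need these conditions.

\begin{theorem}[Greene and Wilf]\label{th:main}
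The sum $f(n)$ is a linear combination, with coefficients independent of $n$, of
the monomials
\begin{gather}
F_1((a_1+b_1)n+i_1)\cdots F_k((a_k+b_k)n+i_k),\label{eq:first}\\
n^u\,F_1(a_1n+i_1)\cdots F_k(a_kn+i_k),\label{eq:second}
\end{gather}
where $0\le i_\nu<D_\nu$ for each $\nu$, and $0\le u\le\beta$.
\end{theorem}

The proof in \cite{gw} rewrites each argument as
$a_\nu(n-j)+(a_\nu+b_\nu)j+c_\nu$ and expands the summand into terms containing
$j^s(n-j)^t\Theta^j$, with separate bounds on $s$, $t$ and $s+t$. These terms are
summed by a lemma that is proved by repeated differentiation. Three kinds of
expression result, and in each of them the powers of $n$ must be shared out among
the $k$ factors. We avoid the rewriting, the lemma, and two of the three
redistributions. A difference operator on a finite dimensional space is seen to
be injective, hence surjective, and the monomials (\ref{eq:first}) and
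(\ref{eq:second}) appear as the two ends of a telescoping sum.

We keep from \cite{gw} the passage between shifts and exponentials, the division
into the cases $r^b\ne1$ and $r^b=1$, and the degree count in the second case.
Summing a polynomial times an exponential by seeking an antidifference of the
same form is classical in one variable (see \cite{jordan,kp}); our contribution
is to do this in $k$ variables, before the arguments are specialized. Among
related works, Mead \cite{mead} sums a single sequence directly from its
recurrence, and Russell \cite{ru} treats indefinite sums of products. Hou and Xin
\cite{hx} compute closed forms for (\ref{eq:sum}) by constant term evaluation,
and report a much faster algorithm than that of \cite{gw}. We know their paper
only from its abstract, and do not attempt a detailed comparison.

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{th:main},
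and Section~\ref{sec:ex} illustrates its two cases. In Sections~\ref{sec:init}
and~\ref{sec:other} we derive some companion results of \cite{gw} by the same
method.

\section{Proof of the closed form theorem}\label{sec:proof}

We use two textbook facts \cite{jordan,kp}. The sum $\sum_{j=0}^{n-1}j^s$ is a
polynomial in $n$ of degree $s+1$. The solutions on $\Z$ of a recurrence of order
$D$, with constant coefficients and nonzero roots, form a space of dimension $D$
with basis $x^h\omega^x$, where $\omega$ runs over the roots and $h\ge0$ is less
than the multiplicity of $\omega$.

\medskip\noindent{\bf Proof of Theorem \ref{th:main}:}
Let $W$ be the space of functions on $\Z^k$ spanned by the products
$y_1(x_1)\cdots y_k(x_k)$ in which $y_\nu$ solves the $\nu$th recurrence. The
$D_\nu$ shifts $F_\nu(x_\nu+i)$, $0\le i<D_\nu$, are a basis of these solutions,
since a linear relation among them would be a shorter recurrence for $F_\nu$.
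So $W$ is spanned by each of the two families
\[
F_1(x_1+i_1)\cdots F_k(x_k+i_k)\quad(0\le i_\nu<D_\nu)
\qquad\mbox{and}\qquad
p(x)\,r^x\quad(p\in\Pi_r).
\]
Here $r$ runs over the root vectors, and $\Pi_r$ is the space of polynomials
whose degree in each $x_\nu$ is less than the multiplicity $e_\nu$ of $r_\nu$.

The function $F_1(x_1+c_1)\cdots F_k(x_k+c_k)$ belongs to $W$. In view of the
first family, it therefore suffices to prove this claim: \textit{for every
$g\in W$, the sum}
\[
S(n)=\sum_{j=0}^{n-1}g(na+jb)
\]
\textit{is a linear combination of sequences $H(na+nb)$ and $n^uH(na)$, with
$H\in W$ and $0\le u\le\beta$.} In view of the second family, we may take
$g(x)=p(x)r^x$ with $p\in\Pi_r$.

\smallskip\noindent\textit{Case 1: $r^b\ne1$.}
The linear map $q(x)\mapsto r^bq(x+b)-q(x)$ sends $\Pi_r$ into itself and
multiplies the terms of highest total degree by $r^b-1$. It is thus injective,
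and so surjective. Let $q$ be the preimage of $p$, and put $H(x)=q(x)r^x\in W$.
Then $g(x)=H(x+b)-H(x)$, and the sum telescopes to
\[
S(n)=H(na+nb)-H(na).
\]

\noindent\textit{Case 2: $r^b=1$.}
Now $S(n)=r^{na}\sum_{j=0}^{n-1}p(na+jb)$, and $p(na+jb)$ is a polynomial in $n$
and $j$ of total degree at most $\sum_\nu(e_\nu-1)$. Hence $S(n)$ is a linear
combination of the sequences $n^tr^{na}$ with
\[
0\le t\le 1+\sum_\nu(e_\nu-1)\le\beta+\sum_{\nu:\,a_\nu\ne0}(e_\nu-1).
\]
Write such a $t$ as $u+\sum_{\nu:\,a_\nu\ne0}h_\nu$, with $0\le u\le\beta$ and
$0\le h_\nu<e_\nu$. Then
\[
n^tr^{na}=n^uH(na),\qquad\mbox{where}\qquad
H(x)=r^x\prod_{\nu:\,a_\nu\ne0}(x_\nu/a_\nu)^{h_\nu}\in W.
\]
This proves the claim, and the theorem. $\Box$

\section{Examples}\label{sec:ex}

From here on, $T$ denotes the translation $(Tg)(x)=g(x+b)$ on $W$.

\subsection{The Fibonacci sum of Greene and Wilf}\label{sec:fib}

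For $f(n)=\sum_{j=0}^{n-1}F(j)^2F(2n-j)$ we have $g(x)=F(x_1)F(x_2)F(x_3)$,
$a=(0,0,2)$ and $b=(1,1,-1)$. Let $\phi$ and $\bar\phi$ be the roots of
$t^2-t-1$. The space $W$ is spanned by the eigenfunctions $r^x$ of $T$, and the
eigenvalues $r^b=r_1r_2/r_3$ are $\phi$, $\bar\phi$, $-\phi^3$ and $-\bar\phi^3$.
Thus only Case 1 occurs, and on $W$ we have
\[
0=(T^2-T-1)(T^2+4T-1)=(T-1)(T^3+4T^2-2T-5)-4.
\]
It follows that $g=(T-1)H$ with $H=\frac14(T^3+4T^2-2T-5)g$, so that
$f(n)=H(n,n,n)-H(0,0,2n)$. Reducing by the Fibonacci recurrence gives
\[
f(n)=\tfrac12\left(F(n)^2F(n+1)-F(n)F(n+1)^2+F(n+1)^3\right)-\tfrac12F(2n-1).
\]
This agrees with the formula found in \cite[Section 3.1]{gw} by solving eight
linear equations.

\subsection{Products of powers}

Take $F_\nu(x)=x^{\Delta_\nu}$ and $c=0$, and suppose that for each $\nu$ the
integers $a_\nu$ and $a_\nu+b_\nu$ are nonnegative and not both zero. The only
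root vector is $(1,\dots,1)$, so only Case 2 occurs. With $m=\sum_\nu\Delta_\nu$,
a Riemann sum shows that
\[
\lim_{n\to\infty}\frac{f(n)}{n^{m+1}}
=\int_0^1\prod_\nu(a_\nu+b_\nu t)^{\Delta_\nu}\,dt>0.
\]
The monomials (\ref{eq:first}) have degree at most $m$ in $n$, and the monomials
(\ref{eq:second}) have degree at most $u+m+1-\beta$. Hence $u=\beta$ is needed.
This extends the example with $k=1$ given in \cite{gw}.

\section{The role of the initial values}\label{sec:init}

Greene and Wilf also showed that, for indefinite sums, the initial values of the
$F_\nu$ affect the coefficients of the closed form only through a polynomial
term \cite[Theorem 24]{gw}. Their result is the case $a=0$ of the next theorem.
The proof uses the device of Section~\ref{sec:fib}, division of an annihilating
polynomial by $t-1$, which is the usual way to sum a single $C$-finite sequence
(compare \cite{kp,mead}).

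\begin{theorem}\label{th:init}
There is a linear combination $H(x)$ of the products
$F_1(x_1+i_1)\cdots F_k(x_k+i_k)$, $0\le i_\nu<D_\nu$, whose coefficients depend
only on $b$, $c$ and the recurrences, such that
\[
f(n)=H(na+nb)-H(na)+\sum_{r:\,r^b=1}\Psi_r(n)\,r^{na},
\]
where the $\Psi_r$ are polynomials of degree at most $N=1+\sum_\nu\Delta_\nu$.
\end{theorem}

\noindent{\bf Proof:}
The operator $T-r^b$ sends $p(x)r^x$ to $r^b(p(x+b)-p(x))r^x$. It lowers the
degree of $p$, so its $N$th power annihilates $\Pi_r\,r^x$. Put
\[
\chi(t)=\prod_{r:\,r^b\ne1}\left(\frac{t-r^b}{1-r^b}\right)^{N}.
\]
Since $\chi(1)=1$, we have $1=(t-1)\rho(t)+\chi(t)$ for a polynomial $\rho$ that
depends only on $b$ and the recurrences. For $g(x)=\prod_\nu F_\nu(x_\nu+c_\nu)$
this gives
\[
g=(T-1)H+\chi(T)g,\qquad H=\rho(T)g.
\]
The recurrences reduce each translate of $g$ to the stated products without using
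the initial values, so $H$ has the required form. The sum of $(T-1)H$ over the
points $na+jb$ telescopes. Finally, $\chi(T)g$ is a sum of functions $p(x)r^x$
with $p\in\Pi_r$ and $r^b=1$, and these contribute the terms $\Psi_r(n)r^{na}$,
as at the start of Case 2. $\Box$

\section{Rational coefficients and the second set of monomials}\label{sec:other}

Theorems 1 and 2 of \cite{gw} concern the case $F_1=\dots=F_k$. They add to
Theorem~\ref{th:main} a statement about rationality and an alternative set of
monomials.

\begin{corollary}\label{cor:rat}
If the $F_\nu$ are rational-valued, then the coefficients in
Theorem~\ref{th:main} may be chosen rational.
\end{corollary}

\noindent{\bf Proof:}
Apply a $\Q$-linear map $\C\to\Q$ that fixes $1$ to both sides of the identity
given by the theorem. $\Box$

\begin{corollary}\label{cor:second}
Let $F_1=\dots=F_k=F$, of order $D$, and let $a_\nu\ge0$ and $a_\nu+b_\nu\ge0$
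for all $\nu$. Put $P=\sum_\nu(a_\nu+b_\nu)$ and $Q=\sum_\nu a_\nu$. Let $\gamma$
be the largest of $0$ and the numbers $1+\sum_\nu(1-a_\nu)(e_\nu-1)$, taken over
the root vectors with $r^b=1$. Then $f(n)$ is a linear combination of monomials
of degree $P$ in $F(n),\dots,F(n+D-1)$, and of monomials of degree $Q$ in these
multiplied by $n^u$, $0\le u\le\gamma$. If $F$ is rational-valued, the
coefficients may be chosen rational.
\end{corollary}

\noindent{\bf Proof:}
Let $\omega$ be a root of multiplicity $e$, let $m\ge0$, and let
$0\le h\le m(e-1)$. Then $n^h\omega^{mn}$ is a product of $m$ solutions of the
recurrence, and hence a form of degree $m$ in $F(n),\dots,F(n+D-1)$. It follows
that $F(mn+i)$ is such a form as well (a constant, if $m=0$), which deals with
the two terms from Case 1. In Case 2, write $t=u+\sum_\nu h_\nu$ with
$0\le u\le\gamma$ and $0\le h_\nu\le a_\nu(e_\nu-1)$. Then
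$n^tr^{na}=n^u\prod_\nu n^{h_\nu}r_\nu^{a_\nu n}$ has the required form.
Rationality follows as in Corollary~\ref{cor:rat}. $\Box$

\medskip
The degree bound stated in \cite[Theorem 2]{gw} is $\max\{0,1+\Delta(k-Q)\}$,
where $\Delta+1$ is the largest multiplicity. Corollary~\ref{cor:second} gives
this bound when all the roots have the same multiplicity. For unequal
multiplicities that bound can be too small. If $F(n)=1+n2^n$, $k=1$, $a_1=2$ and
$b_1=c_1=0$, it equals $0$, while $f(n)=n+2n^24^n$. Every polynomial in the shifts
of $F$ with constant coefficients is a constant plus a combination of terms
$n^h2^{mn}$ with $m\ge1$, so it cannot equal $f(n)$. This does not affect
Theorem~\ref{th:main}.

\begin{thebibliography}{9}

\bibitem{gw} Curtis Greene and Herbert S. Wilf, Closed form summation of
$C$-finite sequences, Trans. Amer. Math. Soc. \textbf{359} (2007), 1161--1189;
arXiv:math/0405574.

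\bibitem{hx} Qing-Hu Hou and Guoce Xin, Constant term evaluation for summation of
C-finite sequences, FPSAC 2010, Discrete Math. Theor. Comput. Sci. Proc.
\textbf{AN} (2010), 761--772.

\bibitem{jordan} Charles Jordan, {\it Calculus of Finite Differences}, Chelsea,
New York, 1950.

\bibitem{kp} Manuel Kauers and Peter Paule, {\it The Concrete Tetrahedron},
Springer, Vienna, 2011.

\bibitem{mead} D. G. Mead, An elementary method of summation, Fibonacci Quart.
\textbf{3} (1965), no.~3.

\bibitem{pwz} Marko Petkov\v sek, Herbert S. Wilf and Doron Zeilberger, $A=B$,
A K Peters, Wellesley, MA, 1996.

\bibitem{ru} David L. Russell, Sums of products of terms from linear recurrence
sequences, Discrete Math. \textbf{28} (1979), 65--79.

\end{thebibliography}
\end{document}
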